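\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\mon}{\mathfrak{C}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newenvironment{proof}{\noindent{\bf Proof}: }{\hfill $\Box$\medskip}

\begin{document}
\title{Generic stability and Kueker's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
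\maketitle

\begin{abstract}
Kueker conjectured that a countable complete theory whose uncountable models are all $\omega$-saturated is categorical in $\aleph_0$ or in $\aleph_1$. We prove this for every theory with a non-algebraic type that is generically stable, or merely definable, over a finite set, and for every theory that eliminates $\exists^\infty$ on some infinite definable set. Together with a theorem of Tanovi\'c, this settles the conjecture whenever $\dcl(\emptyset)$ is infinite. We do not prove it in full generality. The main tool holds in any countable theory: if a countable model cannot be extended without enlarging a given strongly minimal set, then it contains no infinite instance of the order property.
\end{abstract}

\section{Kueker theories and stability in a model}

Throughout, $T$ is a countable complete theory with infinite models and $\mon$ is a monster model. We work in $T^{\rm eq}$, so finite tuples count as elements, $\acl$ and $\dcl$ include imaginaries, and a strong type over $A$ is a type over $\acl(A)$. A definable set lies in a single sort and may involve parameters. Its code is $\code X$, and $X\subseteq^*Y$ means that $X\setminus Y$ is finite. The $\varphi$-definition of a definable type $p(x)$ is written $d_px\,\varphi(x,z)$. A partial type is isolated if some consistent formula implies it, and $\Diag(N)$ is the elementary diagram of $N$.

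Stable and generically stable types are understood as in Adler, Casanovas and Pillay~\cite{ACP}. We rely on Lemma~1.10 and Theorem~2.2 of that paper.

\begin{fact}\label{acp}
\begin{enumerate}
\item If $p\in S(M)$ is stable and does not fork over $A\subseteq M$, then its global nonforking extension is generically stable, hence definable, over $\acl(A)$.
\item {\rm (Strong germs.)} Let $\g p$ be generically stable over $A$, let $f_c$ be a $c$-definable function defined on $\g p$, and let $e$ be its germ. Then $f_c(a)\in\dcl(Aea)$ for $a\models\g p\restriction Ac$.
\end{enumerate}
\end{fact}

\subsection*{Kueker theories}

\begin{defi}\rm
$T$ is a \emph{Kueker theory} if it is not $\aleph_0$-categorical and all its uncountable models are $\omega$-saturated.
\end{defi}

Kueker's conjecture says that every Kueker theory is $\aleph_1$-categorical. Buechler~\cite{Buechler} proved it for superstable theories. Hrushovski~\cite{HrK} proved it for stable theories, for theories interpreting an infinite linear order, and for theories with Skolem functions. Shami~\cite{Shami} showed that simple Kueker theories eliminate $\exists^\infty$. Tanovi\'c~\cite{Tanovic} showed that a Kueker theory with infinite $\dcl(\emptyset)$ does not have the strict order property and has strongly minimal types, which gives the conjecture for such theories under NIP. Our main result, Theorem~\ref{main}, makes no global assumption such as stability, simplicity or NIP. A single well-behaved type or definable set is enough.

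Naming a finite set preserves being a Kueker theory. If the expansion is $\aleph_1$-categorical then so is $T$, since every uncountable model of $T$ can be expanded. We use this freely.

An $A$-definable set $D$ is \emph{almost minimal over $A$} if it contains exactly one non-algebraic complete type over $A$, and this type is not isolated. In that case every infinite $A$-definable subset of $D$ is cofinite. This notion and the next lemma go back to~\cite{HrK}.

\begin{lemma}\label{basic}
Let $T$ be a Kueker theory and $A$ a finite set.
\begin{enumerate}
\item $T$ is small. In particular there is a prime model $M_A$ over $A$.
\item If $M_A\cup\{c\}$ is atomic over $A$, then $c\in M_A$.
\item Every infinite $A$-definable set $X$ has a subset which is almost minimal over some finite $B\supseteq A$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. An Ehrenfeucht--Mostowski model of size $\aleph_1$ realizes only countably many types over $\emptyset$, and it realizes all of them.

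2. A countable atomic set is contained in a prime model. So otherwise $M_A$ has a proper elementary extension isomorphic to it over $A$. A chain of length $\omega_1$ then gives an uncountable model atomic over $A$. It omits the non-isolated types over $A$, which exist by the Ryll-Nardzewski theorem.

3. Write $M_A$ as an increasing union of finite sets $B_n\supseteq A$. Suppose that for each $n$, every infinite $B_n$-definable subset of $X$ contains a non-algebraic isolated type over $B_n$. Then we can choose such types in an increasing chain, and a realization of their union contradicts 2. So some infinite $B_n$-definable $X'\subseteq X$ has all its isolated types algebraic. Its space of types over $B_n$ is countably infinite. Take a small enough neighbourhood of a point of Cantor--Bendixson rank one.
\end{proof}

Note that if $D$ is almost minimal over $A$, then $D(M_A)=D\cap\acl(A)$.

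\begin{lemma}\label{mult}
Let $T$ be a Kueker theory and $A$ a finite set.
\begin{enumerate}
\item An isolated type over $A$ extends to only finitely many strong types over $A$.
\item If $D$ is almost minimal over $A$, then every $M_A$-definable subset of $D$ is definable over $\acl(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $t$ be isolated and suppose that the space $C$ of strong types extending $t$ is infinite. It is compact and homogeneous, so its nonempty open subsets are infinite. Let $B\supseteq A$ be finite and let $u\in S(B)$ extend $t$. The strong types over $A$ of the realizations of $u$ form a closed $\Aut(\mon/B)$-orbit $O(u)\subseteq C$. By smallness there are only countably many such orbits.

Suppose that $u$ is isolated and $O(u)$ is open, and let $B'\supseteq B$ be finite. By the Baire category theorem $O(u)$ contains an open $\Aut(\mon/B')$-orbit $O$. As $O$ is clopen and $B'$-invariant, the realizations of $u$ with strong type in $O$ form a nonempty $B'$-definable set. Any isolated $u'\in S(B')$ in this set has $O(u')=O$.

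Starting from $t$, we thus obtain a chain of isolated types over finite sets exhausting $M_A$. None of them is algebraic, since the sets $O(u)$ are infinite. This contradicts Lemma~\ref{basic}.2.

2. Let $e\in M_A$ be the code of such a set. By 1, the strong type of $e$ over $A$ is isolated. If $e'\in M_A$ realizes it, then the sets coded by $e$ and $e'$ have the same points in $D\cap\acl(A)=D(M_A)$, so $e'=e$. Hence $e\in\acl(A)$.
\end{proof}

\subsection*{Definable ideals}

\begin{defi}\rm
An \emph{$A$-definable ideal} on an $A$-definable set $V$ is a proper ideal $I$ in the Boolean algebra of definable subsets of $V$ such that $I$ contains all finite sets and, for each formula $\varphi(w,z)$ without parameters, $\{b:\varphi(V,b)\in I\}$ is $A$-definable.
\end{defi}

\begin{remark}\label{ideals}\rm
1. We say that $\exists^\infty$ is \emph{eliminated on $V$} if for each $\varphi(w,z)$ the finite sets of the form $\varphi(V,b)$ have bounded size. If $V$ is infinite, its finite subsets then form a definable ideal.

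2. Let $\g p$ be a non-algebraic global type, definable over a model which is atomic over $A$. The sets that lie in no $A$-conjugate of $\g p$ form an $A$-definable ideal. Indeed, if $\delta(z,m)$ is the $\varphi$-definition of $\g p$ and $\chi$ isolates $\tp(m/A)$, then $\varphi(w,b)$ lies in some conjugate if and only if $\exists m'(\chi(m')\wedge\delta(b,m'))$.
\end{remark}

\subsection*{Stability in a model}

\begin{defi}\rm
An $M$-definable set $X$ is \emph{stable in $M$} if
\[\lim_{a\to\U}\lim_{c\to\V}\varphi(a,c)=\lim_{c\to\V}\lim_{a\to\U}\varphi(a,c)\]
for every formula $\varphi(x,z)$ over $M$, every ultrafilter $\U$ on $X(M)$, and every ultrafilter $\V$ on the $z$-sort of $M$.
\end{defi}

Equivalently, there are no infinite sequences $a_i\in X(M)$ and $c_j\in M$ on which a formula holds exactly when $i<j$. In particular a stable set is stable in $M$. The following is a form of Grothendieck's double limit theorem; see \cite{BY} and~\cite{PillayG}.

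\begin{fact}\label{groth}
Let $X$ be stable in $M$, let $p\in S(M)$ contain $X$, and let $\varphi(x,z)$ be a formula over $M$.
\begin{enumerate}
\item $p$ is definable, and $d_px\,\varphi(x,z)$ is a Boolean combination of formulas $\varphi(a,z)$ with $a\in X(M)$.
\item If $q(z)\in S(M)$ is definable, then $d_px\,\varphi\in q$ if and only if $d_qz\,\varphi\in p$.
\item For every $M$-definable function $f(x,z)$ there are $a_1,\dots,a_n\in X(M)$ such that, for all $c,c'\in\mon$, if $f(a_i,c)=f(a_i,c')$ for all $i$ then $d_px\,(f(x,c)=f(x,c'))$.
\end{enumerate}
\end{fact}
\begin{proof}
Let $\U$ converge to $p$ and let $P=\{c\in M:\varphi(x,c)\in p\}$. Exchanging the limits shows that whether $P\in\V$ depends only on which of the sets $\varphi(a,M)$ belong to $\V$. This gives 1 by Stone duality. For 2, let $\V$ converge to $q$. For 3, apply 1 to $f(x,z)=f(x,z')$ and compare $(c,c')$ with $(c,c)$.
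\end{proof}

\begin{lemma}\label{dense}
Let $M$ be countable and atomic over a finite set $B$, and suppose that all $M$-definable sets are stable in $M$. Then every nonempty $\acl(B)$-definable set belongs to some $p\in S(M)$ which is definable over $\acl(B)$.
\end{lemma}
\begin{proof}
Adding an algebraic element to $B$, we may assume that the set is $B$-definable. Among the nonempty closed $\Aut(M/B)$-invariant sets of types over $M$ containing it, take a minimal one, $K$. Fix a formula $\varphi$ without parameters. The set of $\varphi$-types of members of $K$ is compact, and it is countable because types are definable. So it has an isolated point. By minimality it is the orbit of this point, so it is finite. Thus for $p\in K$ the code of the $\varphi$-definition has finite orbit under $\Aut(M/B)$. As $M$ is atomic and homogeneous over $B$, this code lies in $\acl(B)$.
\end{proof}

\subsection*{Analysable sets}

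Let $D$ be a $\emptyset$-definable strongly minimal set. Recall that $D^k$ is stable and stably embedded, and that the generic type of $D$ is generically stable over $\emptyset$. The next notion is essentially the co-analysability of~\cite{HHrM}.

\begin{defi}\rm
A definable set is \emph{$0$-analysable} if it is finite, and \emph{$(n+1)$-analysable} if it is covered by a definable family $(X_y:y\in D)$ of $n$-analysable sets. It is \emph{analysable} if it is $n$-analysable for some $n$. An element is \emph{analysable over $A$} if it lies in an $A$-definable analysable set.
\end{defi}

\begin{remark}\label{anal}
\begin{enumerate}
\item If a member $X_b$ of a $\emptyset$-definable family is $n$-analysable, then so is $X_{b'}$ for all $b'$ satisfying some formula of $\tp(b)$.
\item Analysable sets are closed under definable subsets and images, and under finite unions and products. If $e$ is analysable over $A$ and $a$ is analysable over $Ae$, then $(e,a)$ and $a$ are analysable over $A$.
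\item The codes of a definable family of subsets of $D^k$ form an analysable set.
\item If the home sort is analysable, then $T$ is $\aleph_1$-categorical.
\end{enumerate}
\end{remark}
\begin{proof}
1 follows by induction on $n$, using compactness to make the formula uniform in $y\in D$.

2. By induction on $m$, the union of a definable family of $n$-analysable sets indexed by an $m$-analysable set is $(n+m+1)$-analysable. Combine this with 1.

3. By stable embeddedness and compactness, the set of codes is a finite union of definable images of subsets of some $D^l$.

4. Induction on $n$ shows two things. First, an $n$-analysable set meets only countably many types over any countable set. Second, using 1, if $N\preceq N'$ and $D(N)=D(N')$, then an $N$-definable $n$-analysable set has no new points in $N'$. So $T$ is $\omega$-stable and every model $N$ is prime over $D(N)$. An uncountable $N$ is therefore determined by the dimension of $D(N)$, which is $|N|$.
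\end{proof}

\section{Main results}

\subsection*{Maximal models}

In this subsection $T$ need not be a Kueker theory. We fix a $\emptyset$-definable strongly minimal set $D$ and a countable model $M$ which is \emph{maximal}, meaning that no proper elementary extension $N$ of $M$ has $D(N)=D(M)$.

The situation is modelled on that of algebraically closed valued fields, where types over a maximally complete model are controlled by the residue field and the value group~\cite{HHM}. We show that every type over $M$ is definable, and deduce that the elements of $M$ are analysable when $M$ is atomic. Strong germs enter through the next lemma, and again in the proof of Theorem~\ref{stableM}.

\begin{lemma}\label{codes}
Let $f$ be a definable function from $D^k$ to some sort. Then $\code f$ is in the definable closure of finitely many pairs $(y,f(y))$ with $y\in D^k$.
\end{lemma}
\begin{proof}
Let $k=1$. By strong minimality there is $n$ such that any conjugate of $f$ agreeing with $f$ at $n$ points agrees with it at all but finitely many points. Fix $n$ points of $D$. The germ $e$ of $f$ on the generic type of $D$ is definable over the corresponding pairs.

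By Fact~\ref{acp}.2 there is an $e$-definable partial function $\delta$ which agrees with $f$ at generic points. So the set $F$ of points where they do not agree is finite. Let $\sigma$ be an automorphism fixing the $n$ chosen pairs and the pairs $(y,f(y))$ for $y\in F$. It fixes $\delta$ and $F$, so $\sigma f$ agrees with $\delta$, and hence with $f$, outside $F$. It also agrees with $f$ on $F$. Thus $\sigma f=f$.

For $k>1$, apply this to $y\mapsto\code{f(y,-)}$, and then apply the induction hypothesis to the finitely many functions $f(y,-)$ that occur.
\end{proof}

\begin{defi}\rm
For an $M$-definable set $X$, put $\rk(X)=0$ if $X$ is finite. For an ordinal $\alpha>0$, put $\rk(X)\leq\alpha$ if $X$ is the union of an $M$-definable family $(X_y:y\in D^k)$, for some $k$, such that $\rk(X_s)<\alpha$ for all $s\in D(M)^k$.
\end{defi}

No condition is placed on the sets $X_y$ with $y\notin D(M)^k$. The rank is invariant under $\Aut(M)$. By straightforward inductions, it does not increase under $M$-definable subsets and images, and the rank of a finite union is the maximum of the ranks.

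\begin{lemma}\label{ranked}
Every $M$-definable set has a rank.
\end{lemma}
\begin{proof}
Suppose that $X$ has none. Extend $\Diag(M)$ by a constant $c$ and axioms saying that $c$ lies in $X$ and in no set with a rank. A formula $\chi(c)$ is consistent with this theory exactly when $\chi(X)$ has no rank. If $\exists y{\in}D\,\chi(c,y)$ is consistent, then by the definition of rank $\chi(c,s)$ is consistent for some $s\in D(M)$. So the type of a new element of $D$ can be omitted. As $c\notin M$, this contradicts maximality.
\end{proof}

For a formula $\varphi(x,z)$ over $M$, let $X^\varphi$ be the $M$-definable set of codes of the sets $\varphi(X,c)$. We identify a code with the set that it codes.

\begin{lemma}\label{traces}
$\rk(X^\varphi)\leq\rk(X)$.
\end{lemma}
\begin{proof}
We use induction on $\alpha=\rk(X)$, the case $\alpha=0$ being clear. Let the family $(X_y:y\in D^k)$ witness $\rk(X)\leq\alpha$. For $c\in X^\varphi$ put $f_c(y)=\code{c\cap X_y}$. Then $c$ is definable over $M$ and $\code{f_c}$. By Lemma~\ref{codes} and compactness, there are $l$ and $M$-definable functions $G_1,\dots,G_n$ such that every $c\in X^\varphi$ satisfies
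\[c=G_j\big(y_1,\dots,y_l,f_c(y_1),\dots,f_c(y_l)\big)\]
for some $j$ and some $\bar y=(y_1,\dots,y_l)\in D^{kl}$. Let $Y_{\bar y}$ be the set of those $c$ which satisfy this for the given $\bar y$ and some $j$. These sets cover $X^\varphi$.

For $\bar s\in D(M)^{kl}$ the set $X'=X_{s_1}\cup\dots\cup X_{s_l}$ has rank less than $\alpha$. By induction so does $(X')^\varphi$. Finally $Y_{\bar s}$ is a union of $n$ sets, each of which is mapped injectively into $(X')^\varphi$ by $c\mapsto c\cap X'$. So $\rk(Y_{\bar s})<\alpha$.
\end{proof}

\begin{theorem}\label{stableM}
Every $M$-definable set $X$ is stable in $M$. In particular every type over $M$ is definable.
\end{theorem}
\begin{proof}
We use induction on $\alpha=\rk(X)$. Finite sets are stable in $M$, so assume $\alpha>0$ and let $(X_y:y\in D^k)$ witness this rank. Fix $\varphi(x,z)$ and ultrafilters $\U,\V$.

For each $a\in X(M)$ choose $s(a)\in D(M)^k$ with $a\in X_{s(a)}$, and let $\g r=\lim_{a\to\U}\tp(s(a)/\mon)$. This global type contains $D^k$ and is finitely satisfiable in $M$, so it is generically stable over $M$ by Fact~\ref{acp}.1.

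Put $f_c(y)=\code{\varphi(X_y,c)}$. As $D^k$ is stable in $M$, Fact~\ref{groth}.3 gives $t_1,\dots,t_n\in D(M)^k$ such that the values $f_c(t_i)$ determine the germ of $f_c$ on $\g r$. Let
\[X'=X_{t_1}\cup\dots\cup X_{t_n},\qquad c^*=\code{\varphi(X',c)}.\]
Then the germ of $f_c$ lies in $\dcl(Mc^*)$.

Let $c_0$ realize the limit type of $\V$ over $M$. By Fact~\ref{acp}.2 there is an $M$-definable function $\delta$ such that $f_{c_0}(y)=\delta(c_0^*,y)$ for $y\models\g r\restriction Mc_0$. Let $\varepsilon(y,z)$ be the formula $f_z(y)=\delta(z^*,y)$. The formula $d_{\g r}y\,\varepsilon(y,z)$ is over $M$ and holds of $c_0$. Hence $\lim_{c\to\V}\lim_{a\to\U}\varepsilon(s(a),c)$ is true. As $D^k$ is stable in $M$, the limit in the other order is true as well.

Let $\varphi'(x,y;u)$ say that $x$ belongs to the set coded by $\delta(u,y)$. Whenever $\varepsilon(s(a),c)$ holds, we have
\[\varphi(a,c)\iff\varphi'(a,s(a);c^*).\]
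So each iterated limit of the left side equals the corresponding limit of the right side. But $c^*$ ranges over $(X')^\varphi$, which has rank less than $\alpha$ by Lemma~\ref{traces}, and so is stable in $M$. Hence the two iterated limits of the right side agree.
\end{proof}

The next proof uses a device familiar from unidimensional stable theories~\cite{HrU}: a $D$-valued function with parameters yields a quotient that does not depend on them. Theorem~\ref{stableM} supplies the definable types that this requires.

\begin{theorem}\label{atomic}
Suppose that the maximal model $M$ is atomic over a finite set $A$. Then every element of $M$ is analysable over $A$.
\end{theorem}
\begin{proof}
Suppose that $a\in M$ is not, and let $X$ be the definable set of realizations of $\tp(a/A)$. Call a finite set $B$ \emph{admissible} if $A\subseteq B\subseteq M$ and $B$, as a tuple, is analysable over $A$. Then $M$ is atomic over $B$, and $X\cap\acl(B)=\emptyset$ by Remark~\ref{anal}.2.

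Consider triples $(B,p,Z)$ where $B$ is admissible, $p\in S(M)$ contains $X$ and is definable over $\acl(B)$, and $Z\in p$. They exist by Theorem~\ref{stableM} and Lemma~\ref{dense}. Choose one with $\alpha=\rk(Z)$ least. If $Z$ were finite, $p$ would be realized by an element of $X\cap\acl(B)$. So $\alpha>0$.

Choose $m\in M$ over which $Z$ and a family witnessing its rank are defined, and write
\[Z=Z(m)=\bigcup_{y\in D^k}Z_y(m).\]
Any $m'\in M$ with $m'\equiv_Am$ is the image of $m$ under an automorphism of $M$. So $Z(m')$ is the union of the sets $Z_y(m')$, and $\rk(Z_s(m'))<\alpha$ for all $s\in D(M)^k$. Put
\[h(x,v)=\code{\{y\in D^k:x\in Z_y(v)\}}.\]
The image $H$ of $h$ is analysable by Remark~\ref{anal}.3.

Let $Y$ be the set of $v\equiv_Am$ such that $d_px\,(x\in Z(v))$. It is $\acl(B)$-definable and contains $m$. By Lemma~\ref{dense} it belongs to some $\acl(B)$-definable type $q(v)\in S(M)$. The set
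\[X_1=\{x\in X: d_qv\,(x\in Z(v))\}\]
is $\acl(B)$-definable. It belongs to $p$ by Fact~\ref{groth}.2, so it is nonempty. Define an $\acl(B)$-definable equivalence relation on $X_1$ by
\[x\sim x'\iff d_qv\,\big(h(x,v)=h(x',v)\big).\]
By Fact~\ref{groth}.3 there are $m_1,\dots,m_n\in M$ such that the values $h(x,m_i)$ determine the class of $x$. So the set of codes of $\sim$-classes is a definable image of a subset of $H^n$, and it is analysable.

Pick $x_0\in X_1(M)$ and let $e$ be the code of its class. Then $B'=Be$ is admissible. By Lemma~\ref{dense} the class of $x_0$ belongs to an $\acl(B')$-definable type $p'\in S(M)$. Let $\chi(x,v)$ be the formula
\[x\in Z(v)\ \wedge\ h(x,v)=h(x_0,v).\]
Every $x$ in the class of $x_0$ satisfies $d_qv\,\chi$, so $d_qv\,\chi\in p'$. By Fact~\ref{groth}.2, $d_{p'}x\,\chi\in q$. As $Y\in q$, there is $m'\in Y(M)$ with $\chi(x,m')\in p'$.

It follows that $h(x_0,m')$ codes a nonempty set. This set is $M$-definable, so it contains some $s\in D(M)^k$, and then $Z_s(m')\in p'$. The triple $(B',p',Z_s(m'))$ contradicts the choice of $\alpha$.
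\end{proof}

\subsection*{Strongly minimal sets in Kueker theories}

From now on $T$ is a Kueker theory. We show that a definable ideal yields a strongly minimal set for which the prime models are maximal. The omitting types arguments follow Keisler's method for building models of size $\aleph_1$~\cite{Keisler}. The idea of ruling out infinite multiplicity by omitting a type comes from the superstable case~\cite{Buechler}.

\begin{lemma}\label{finite}
If $T$ has an $A$-definable ideal $I$ on a set $V$, with $A$ finite, then $\exists^\infty$ is eliminated on every sort.
\end{lemma}
\begin{proof}
Suppose that $\varphi(x,z)$ has finite instances of unbounded size. Choose $b$ such that $X=\varphi(\mon,b)$ is infinite and $b$ satisfies every formula over $A$ that holds of all parameters of finite instances. Since $I$ is a definable ideal, we obtain the following for every formula $\chi(w,x)$ with parameters:
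\[\text{if }\ \bigcup_{x\in X}\chi(V,x)\notin I,\ \text{ then }\ \chi(V,x)\notin I\text{ for some }x\in X.\]

Let $N\supseteq Ab$ be a countable model. Extend $\Diag(N)$ by a constant $w\in V$ which avoids all $N$-definable members of $I$. A formula $\chi(w)$ is consistent with this theory exactly when $\chi(V)\notin I$. By the displayed property, the type of a new element of $X$ can be omitted. So $N$ has a countable proper elementary extension with the same points in $X$.

Now take $D\subseteq X$ almost minimal over a finite $B\supseteq Ab$, and iterate $\omega_1$ times starting from $M_B$. The resulting uncountable model omits the non-algebraic type of $D$ over $B$, a contradiction.
\end{proof}

Assume for the rest of this subsection that $\exists^\infty$ is eliminated on every sort, and fix an infinite $\emptyset$-definable set $D$. Write $\Q w$ for ``there are infinitely many $w\in D$''. A \emph{prefix} is a string $\bS=S_1z_1\dots S_nz_n$ in which each $S_i$ is $\exists$ or $\Q$ and the last quantifier is $\exists y$. Prefixes are monotone and distribute over disjunctions.

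\begin{lemma}\label{prefix}
Let $\Sigma(y)$ be a consistent partial type over a finite set $A$. Then there are a prefix $\bS$ and a formula $\theta(z_1,\dots,z_n)$ over $A$ such that
\[\models\bS\theta\qquad\text{and}\qquad\models\neg\bS(\theta\wedge\neg\rho(y))\ \text{ for all }\rho\in\Sigma.\]
\end{lemma}
\begin{proof}
Suppose not. For each prefix $\bS$ and each formula $\theta$ over $A$ with further free variables $u$, put
\[\Sigma_{\bS,\theta}(u)=\{\bS\theta\}\cup\{\neg\bS(\theta\wedge\neg\rho):\rho\in\Sigma\}.\]
If a formula $\chi(u)$ over $A$ isolated this type, then the prefix $\exists u\,\bS$ and the formula $\chi\wedge\theta$ would satisfy the lemma. So some countable model containing $A$ omits all these types.

Let $N$ be any such model. Extend $\Diag(N)$ by a constant $w\in D\setminus N$. Suppose that $\chi(u,w,b)$, with $b\in N$, isolates $\Sigma_{\bS,\theta}(u)$ in this theory. Then $\models\Q w\exists u\,\chi$, and $\models\neg\Q w\exists u(\chi\wedge\neg\sigma)$ for each $\sigma\in\Sigma_{\bS,\theta}$. Hence $b$ realizes $\Sigma_{\Q w\exists u\bS,\ \chi\wedge\theta}$, contrary to the choice of $N$. So $N$ has a countable proper elementary extension omitting all the types.

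Iterating gives an uncountable model that omits them all. But for $\bS=\exists y$ and $\theta=(y=u)$ the type is equivalent to $\Sigma(u)$, and this contradicts $\omega$-saturation.
\end{proof}

\begin{prop}\label{sm}
If $D$ is almost minimal over $\emptyset$, then $D$ has a strongly minimal subset definable over $\acl(\emptyset)$.
\end{prop}
\begin{proof}
Suppose not, and let $M$ be the prime model. Let $\mathcal E$ be the set of $\emptyset$-definable equivalence relations on $D$ with finitely many classes. Call a definable $Y\subseteq D$ \emph{concentrated} if it is infinite and, for each $E\in\mathcal E$, it is almost contained in one $E$-class.

Every $M$-definable subset of $D$ is $\acl(\emptyset)$-definable by Lemma~\ref{mult}.2, so none is strongly minimal. By elimination of $\exists^\infty$, each infinite one therefore splits into two infinite $M$-definable sets. Being $\acl(\emptyset)$-definable, these are separated by some $E\in\mathcal E$. Thus no $M$-definable set is concentrated.

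\medskip\noindent{\em Claim.} Some definable set is concentrated.

\noindent{\em Proof of claim.} Suppose not. Take $a\in D\setminus\acl(\emptyset)$, and let $\Sigma(y)$ say that $y\in D\setminus\acl(a)$ and $y\,E\,a$ for all $E\in\mathcal E$. This is consistent, since the classes of $a$ are infinite. A formula over $a$ isolating $\Sigma$ would define a concentrated set. So $\Sigma$ is omitted in some countable model containing $a$.

Let $N$ be any such model, and extend $\Diag(N)$ by a constant $w\in D\setminus N$. Suppose that $\chi(y,w)$ isolates $\Sigma$ in this theory. We may assume that $\chi$ implies $y\in D$. For each $\rho\in\Sigma$, only finitely many $w\in D$ have $\chi(D,w)\not\subseteq\rho(D)$, and these lie in $N$.

Take $w\in D\setminus N$ with $\chi(D,w)$ nonempty. This set consists of realizations of $\Sigma$ and is not concentrated, so it is finite. Let $Y$ be the union of all the finite sets $\chi(D,w')$ with $w'\in D$. It is $N$-definable and contains a point outside $N$, so it is infinite. Moreover $Y\subseteq^*\rho(D)$ for each $\rho\in\Sigma$. So $Y$ is concentrated, a contradiction.

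Hence $N$ has a countable proper elementary extension omitting $\Sigma$. Iterating gives an uncountable model omitting $\Sigma$, which is impossible. This proves the claim.

\medskip
Let $(Y_y)$ be a $\emptyset$-definable family of subsets of $D$ with a concentrated member $Y_c$. For $E\in\mathcal E$ let $\rho_E(y)$ say that $Y_y$ is almost contained in one $E$-class. Apply Lemma~\ref{prefix} to the type consisting of ``$Y_y$ is infinite'' and all the $\rho_E$. We get $\bS=S_1z_1\dots S_nz_n$, with $z_n=y$, and a formula $\theta$. We may assume that $\theta$ implies that $Y_y$ is infinite.

If $c'\in M$ and $Y_{c'}$ is infinite, then $\neg\rho_E(c')$ for some $E$. So $Y_{c'}\subseteq^*Y_y$ implies $\neg\rho_E(y)$, and therefore $\neg\bS(\theta\wedge Y_{c'}\subseteq^*Y_y)$. As $M\preceq\mon$, it follows that
\[\models\neg\bS(\theta\wedge Y_c\subseteq^*Y_y).\]
For $0\leq j\leq n$ let $\bS_j=S_{j+1}z_{j+1}\dots S_nz_n$, and put
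\[\theta_j=\bS_j\theta,\qquad\psi_j=\bS_j(\theta\wedge Y_c\subseteq^*Y_y).\]
Thus $\theta_0$ is true and $\psi_0$ is false. We construct isolated types $t_j(z_1,\dots,z_j)$ over $\emptyset$ such that
\begin{quote}
$\theta_j\in t_j$, and every strong type extending $t_j$ has a realization satisfying $\neg\psi_j$.
\end{quote}
For $j=0$ there is nothing to do. Given $t_j$, choose one such realization for each strong type. By Lemma~\ref{mult}.1 they form a finite set $P$. Let $\bar b\in M$ realize $t_j$. We choose $b'\in M$ with $\models\theta_{j+1}(\bar b,b')$, and put $t_{j+1}=\tp(\bar b,b')$.

If $S_{j+1}=\exists$, any such $b'$ will do. If $S_{j+1}=\Q$, then the set $F$ of those $w\in D$ with $\models\psi_{j+1}(\pi,w)$ for some $\pi\in P$ is finite. There are infinitely many candidates for $b'$ in $D(M)$, and they are all algebraic, so we can choose one with no conjugate in $F$. In both cases every strong type extending $t_{j+1}$ is realized by a tuple extending a member of $P$, and this tuple satisfies $\neg\psi_{j+1}$.

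Finally realize $t_n$ in $M$, with last coordinate $b$. The set $Y_b$ is infinite and $\acl(\emptyset)$-definable. Its finitely many conjugates cover a cofinite subset of $D$, by almost minimality. Belonging to the same conjugates is a relation in $\mathcal E$, so $Y_c\subseteq^*Y'$ for some conjugate $Y'$ of $Y_b$. For a suitable strong type extending $t_n$, every realization has $Y_y=Y'$, and so satisfies $\psi_n$. This contradicts the choice of $t_n$.
\end{proof}

\begin{lemma}\label{isol}
Suppose that $D$ is strongly minimal and $D\cap\acl(\emptyset)$ is infinite. Let $A$ be finite.
\begin{enumerate}
\item For every $a$, the set $D\cap\acl(Aa)$ has finite dimension over $A$.
\item If $D\cap\acl(Aa)\subseteq\acl(A)$, then $\tp(a/A)$ is isolated.
\item $M_A$ is maximal.
\end{enumerate}
\end{lemma}
\begin{proof}
For finite $B$ the generic type of $D$ over $B$ is not isolated, so $D(M_B)\subseteq\acl(B)$. Hence if $\tp(u/B)$ is isolated and $w\in D\setminus\acl(B)$, then $w$ is generic over $Bu'$ for every $u'\equiv_Bu$. It follows that $\tp(u/B)$ implies $\tp(u/Bw)$, which is therefore isolated.

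Apply Lemma~\ref{prefix} to $\tp(a/A)$, and choose values for $z_1,\dots,z_n$ in turn. At a quantifier $\exists$, take a witness for the remaining part of $\bS\theta$ whose type over $A$ and the earlier values is isolated. At a quantifier $\Q$, take an element of $D$ generic over $A$ and the earlier values. At each step the remaining part of $\bS\theta$ stays true, and the remaining part of each $\bS(\theta\wedge\neg\rho)$ stays false. So the last value realizes $\tp(a/A)$, and we may assume that it is $a$.

Let $\bar w=(w_1,\dots,w_k)$ list the generic elements chosen. They are independent over $A$. By the first paragraph and transitivity of isolation, $\tp(a/A\bar w)$ is isolated, say by $\psi(y,\bar w)$.

1. We have $D\cap\acl(Aa)\subseteq D(M_{A\bar w})\subseteq\acl(A\bar w)$.

2. Every nonempty $Aa$-definable subset of $D^l$ has a point in $\acl(Aa)$, and so in $\acl(A)$. To see this, choose the coordinates one at a time, using that a cofinite subset of $D$ meets $\acl(\emptyset)$. By stable embeddedness, an $Aa$-definable subset of $D^k$ can be defined with parameters from some $D^l$, and the parameters that define it form an $Aa$-definable set. So it is $\acl(A)$-definable. Consequently $\bar w$ is independent over $Aa$, and $a$ satisfies $\Q w_1\dots\Q w_k\,\psi(y,w_1,\dots,w_k)$. Any solution $a'$ of this formula satisfies $\psi(a',\bar w')$ for some $\bar w'\equiv_A\bar w$. So the formula isolates $\tp(a/A)$.

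3. If $N\succeq M_A$ and $D(N)=D(M_A)$, then $N$ is atomic over $A$ by 2. Hence $N=M_A$ by Lemma~\ref{basic}.2.
\end{proof}

\subsection*{Kueker's conjecture}

\begin{theorem}\label{main}
The following are equivalent for a Kueker theory $T$.
\begin{enumerate}
\item $T$ is $\aleph_1$-categorical.
\item For some finite $A$, some infinite $A$-definable set is stable in $M_A$.
\item For some finite $A$, some non-algebraic global type is definable over $M_A$.
\item $\exists^\infty$ is eliminated on some infinite definable set.
\item For some finite $A$, there is an $A$-definable ideal.
\end{enumerate}
\end{theorem}
\begin{proof}
An $\aleph_1$-categorical theory has a strongly minimal set, so 1 implies 2 and 4. Fact~\ref{groth}.1 shows that 2 implies 3. Each of 3 and 4 implies 5, by Remark~\ref{ideals}.

Assume 5. By Lemma~\ref{finite}, $\exists^\infty$ is eliminated on every sort. By Lemma~\ref{basic}.3 and Proposition~\ref{sm}, after naming finitely many elements there is a $\emptyset$-definable strongly minimal subset $D$ of an almost minimal set. In particular $D\cap\acl(\emptyset)$ is infinite.

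Let $a$ be any element of the home sort. By Lemma~\ref{isol}.1, $D\cap\acl(a)$ has a finite basis $A$. By Lemma~\ref{isol}.2, $\tp(a/A)$ is isolated, so we may take $a\in M_A$. This model is maximal by Lemma~\ref{isol}.3. Hence $a$ is analysable over $A$ by Theorem~\ref{atomic}. Since $A\subseteq D$, Remark~\ref{anal}.2 shows that $a$ is analysable over $\emptyset$. By compactness the home sort is analysable, and Remark~\ref{anal}.4 gives 1.
\end{proof}

Parts 3 and 4 of the corollary below also use the following result from~\cite{Tanovic}. Here a strongly minimal type is a complete type containing a strongly minimal formula.

\begin{fact}\label{tan}
In a Kueker theory with infinitely many $\emptyset$-definable elements in the home sort, every non-algebraic formula belongs to a strongly minimal type.
\end{fact}

\begin{cor}\label{cases}
Let $T$ be a countable complete theory whose uncountable models are all $\omega$-saturated. Then $T$ is $\aleph_0$-categorical or $\aleph_1$-categorical in each of the following cases.
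\begin{enumerate}
\item Some non-algebraic global type is generically stable over a finite set, or some non-algebraic type over a finite set is stable.
\item $T$ eliminates $\exists^\infty$.
\item For some finite $A$, $\dcl(A)$ has infinitely many elements in one sort.
\item Every type over a finite set extends to only finitely many strong types.
\end{enumerate}
\end{cor}
\begin{proof}
We may assume that $T$ is a Kueker theory.

1. Generically stable types are definable over their base~\cite[Fact 1.9]{ACP}. A stable type over $A$ has a global nonforking extension~\cite[Fact 1.4]{ACP}, and this is definable over $\acl(A)\subseteq M_A$ by Fact~\ref{acp}.1. So Theorem~\ref{main}.3 holds.

2. This is a special case of Theorem~\ref{main}.4.

3. Name $A$ and add the sort to the home sort. Fact~\ref{tan} gives a strongly minimal set, and $\exists^\infty$ is eliminated on it.

4. Name a finite set over which there is an almost minimal set, and then name $\acl(\emptyset)$. By hypothesis, a type over $\acl(\emptyset)\cup B$ with $B$ finite is determined by its restriction to a finite set. So the expansion is again a Kueker theory, and 3 applies to it. It therefore has a strongly minimal set, which is also strongly minimal in $T$.
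\end{proof}

Part 3 removes the NIP hypothesis from Tanovi\'c's case of the conjecture. By~\cite{Shami}, part 2 includes all simple theories. The proof of Theorem~\ref{main} does not use the stable case from~\cite{HrK}, and recovers it through condition 2.

The full conjecture is not proved here. By Theorem~\ref{main} it is equivalent to the statement that every Kueker theory eliminates $\exists^\infty$ on some infinite definable set. In a counterexample, every infinite set definable over a finite $A$ would have uniformly definable finite subsets of unbounded size, and would carry an infinite instance of the order property inside $M_A$. We do not know whether this is possible.

\end{document}
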